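# Least-amplitude suppression of homoclinic chaos and the range of the impulse principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weak secondary excitation can remove the homoclinic chaos of a damped driven oscillator, and it has been proposed that the amplitude needed is least when the impulse of the excitation is greatest. The evidence comes from one family of waveforms. Here we solve the problem over all bounded signals, periodic or not, for the two-well Duffing oscillator under Melnikov's criterion. The optimal excitation is unique and two-valued. It is the maximal-impulse square wave exactly when the ratio of damping to driving is at least an explicit value. Below a second explicit value, the square wave fails at every amplitude and phase. At weak damping the optimum is a pulse-width-modulated sinusoid whose amplitude and number of pulses obey sharp logarithmic laws. Both homoclinic loops can be controlled at once if and only if the drive is less than $\pi/2$ times its chaotic threshold, and we find how the cost diverges at this limit.

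---

Open-loop control is attractive because it tames chaos without measuring the state of the system. Its analysis by Melnikov's method goes back to Lima and Pettini [1]. For harmonic suppressory excitations (SEs), the suitable amplitudes and phases are known in detail [2,3] and have been tested experimentally [4], and incommensurate frequencies have also been treated [5]. Much less is known about the waveform. Particular shapes have been compared [6]. Lenci and Rega optimized added superharmonics so as to raise the homoclinic threshold of one loop or of both [7], and Cao and Chen optimized resonant harmonic controls [8]. Martínez, Euzzor, Gallas, Meucci, and Chacón [9] studied a one-parameter family of elliptic SEs. They concluded that the effectiveness of a generic SE is governed by its impulse, the integral between consecutive zeros, and that the required amplitude is least when the impulse is greatest. We call this the *impulse principle*. To our knowledge, none of these works determines the least amplitude over all waveforms.

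Here we determine that amplitude and the signal that attains it, and so find exactly when the impulse principle selects the optimum. We use the model of Ref. [9],

$$\ddot x=x-\beta[1+\eta f(t)]x^3-\delta\dot x+\gamma\cos\omega t,\tag{1}$$

but allow any measurable $f$ with $|f|\le1$. Let $T=2\pi/\omega$ and

$$D=\frac{4\delta}{3\beta},\qquad A=\sqrt{\frac2\beta}\,\pi\gamma\omega\operatorname{sech}\frac{\pi\omega}2,\qquad \rho=\frac DA=\frac{\gamma_{th}}\gamma .$$

Here $\gamma_{th}$ is the uncontrolled homoclinic threshold, and we assume $0<\rho<1$. Define $u$ by $\eta f(t+T/4)=-\beta A\,u(t)$. The Melnikov functions [10] of the right and left loops are

$$M^\pm(t+T/4)=A\,[\pm\cos\omega t-\rho-Lu(t)],\qquad Lu=S'*u,\quad S=\operatorname{sech}^4 .\tag{2}$$

Their long-time mean is $-D$, so suppression means making them negative. We call $u$ *admissible* if

$$s(t)\equiv Lu(t)-h(t)+\rho\ge0\quad\text{for all }t.\tag{3}$$

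Here $h=\cos\omega t$ for the right loop alone, and $h=|\cos\omega t|$ for both loops. The left loop alone differs from the right one by a shift of $T/2$. The zeros of $s$ are called *contacts*.

Let $E_1(\rho)$ and $E_2(\rho)$ be the least values of $\|u\|_\infty$ in the two problems, so that the suppression threshold is $\eta_{\min}=\beta AE$. If $\delta,\gamma,\eta$ are multiplied by a small $\varepsilon$, the exact least amplitude that prevents homoclinic orbits following the loop once is $\varepsilon\eta_{\min}+O(\varepsilon^2)$. This and all the results below are proved in the Supplemental Material.

We write $P(t)=\sum_jS(t+jT)$. On harmonics, $L\sin k\omega t=\lambda_k\cos k\omega t$, with

$$\lambda_k=\frac{\pi(k\omega)^2[4+(k\omega)^2]}{6\sinh(\pi k\omega/2)}.\tag{4}$$

For one loop, the best sinusoid therefore has amplitude $(1-\rho)/\lambda_1$.

**Result 1 (the optimum).** *Let $0<\rho<1$ for one loop, or $2/\pi<\rho<1$ for both. Among all bounded signals, exactly one admissible $u_*$ has least amplitude, up to null sets. It is odd and $T$-periodic. It is the only admissible signal of the form*

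$$u_*=E\operatorname{sgn}\psi,\qquad \psi(t)=-\sum_j\mu_jP'(t-t_j),\tag{5}$$

*where $E>0$, $\mu_j>0$, and the $t_j$ are finitely many of its own contacts. It switches finitely often per period, and*

$$E=\max_{\{t_j,\ \mu_j>0\}}\ \frac{\sum_j\mu_j[h(t_j)-\rho]}{\int_0^T\left|\sum_j\mu_jP'(t-t_j)\right|dt}.\tag{6}$$

Thus no subharmonic, incommensurate, or aperiodic signal matches the optimum at the main resonance. Neither does any continuous waveform.

Among unit-amplitude waveforms with zeros $T/2$ apart, the square wave $q=\operatorname{sgn}\sin\omega t$ has the greatest impulse. To decide when it is optimal, define $F$ on $[-1,1]$ by

$$F(\cos\omega t)=Lq(t)=2\sum_j(-1)^jS(t-jT/2).$$

Set

$$E_q(\rho)=\max_{0<y\le1}\frac{y-\rho}{F(y)},\qquad r(y)=y-\frac{F(y)}{F'(y)},\quad r(0)=0 .$$

The equation $E_q(\rho)F(1)=1+\rho$ has a unique root $\rho_f\in(0,1)$, and $P$ has a unique inflection point $a_*\in(0,T/2)$.

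**Result 2 (range of the impulse principle, one loop).** *A square wave of period $T$ and amplitude $\alpha$ is admissible for some phase if and only if*

$$E_q(\rho)\le\alpha\le(1+\rho)/F(1).\tag{7}$$

*Hence it fails at every amplitude and phase when $\rho<\rho_f$. It is the optimum, with $E_1=E_q$, if and only if*

$$\rho\ge\rho_c\equiv\max\{\rho_f,\ r(\cos\omega a_*)\}.\tag{8}$$

For $\omega=1$, evaluating these formulas by hand gives $\rho_f\approx0.32$ and $\rho_c\approx0.63$. The parameters of Ref. [9] ($\delta=0.25$, $\gamma=0.29$, $\beta=\omega=1$) give $\rho\approx0.65$, just inside the range (8). There the optimal Melnikov threshold is $\eta_{\min}\approx0.096$, against $0.158$ for the sinusoid. A drive only a few percent stronger leaves that range.

The failure at small $\rho$ is not peculiar to the square wave. A $T$-periodic waveform with Fourier coefficients $\hat f_k$ is inadmissible at every amplitude and phase if, for some $k\ge2$,

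$$\rho<\frac{\lambda_k|\hat f_k|}{2(\lambda_1|\hat f_1|+\lambda_k|\hat f_k|)}.\tag{9}$$

This applies to every non-harmonic elliptic SE of Ref. [9]. The amplitude window derived there never closes, so it cannot be a sufficient condition in general. Shaping nevertheless remains useful if the waveform is allowed to depend on $\rho$.

**Result 3 (weak damping, one loop).** *Fix $\omega$, let $\rho\to0$, and put $N=\frac{2}{\pi\omega}\ln\frac1\rho$. Then*

$$\lambda_1E_1(\rho)=1-\frac{\pi^2}{2N^2}+O(N^{-5/2}).\tag{10}$$

*The optimum switches $2N+O(\sqrt N)$ times per period and converges weakly to $\sin(\omega t)/\lambda_1$. Its longest pulse shrinks to zero.*

The best sinusoid has $1-\rho$ in place of the right side of Eq. (10), so the gain from shaping decays only logarithmically. The optimum attains this gain while its impulse between consecutive zeros tends to zero.

We turn to both loops. The SEs of Ref. [9] satisfy $u(t+T/2)=-u(t)$. For any such signal, Eq. (2) gives

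$$\max\{M^+(T/4),\,M^-(3T/4)\}=A-D+A|Lu(0)|>0,$$

so one tangle always survives. Even harmonics are needed to remove both. Let $\tilde F$ denote $F$ with $\omega$ replaced by $2\omega$.

**Result 4 (both loops).** *A bounded SE can make $\sup M^+$ and $\sup M^-$ both negative if and only if $\gamma<\frac\pi2\gamma_{th}$. A $T$-periodic SE with harmonics of order below $2n$ can do so if and only if*

$$\gamma<n\sin\!\left(\frac{\pi}{2n}\right)\gamma_{th}.\tag{11}$$

*The optimum has period $T/2$. For $\rho\ge1-\tilde F(1)/[4\tilde F'(1)]$ it is $[(1-\rho)/\tilde F(1)]\operatorname{sgn}\sin2\omega t$. As $\Delta=\rho-2/\pi$ decreases to zero,*

$$\ln E_2=\omega\sqrt{\frac{\pi^3}{12\Delta}}+O\!\left(\ln\frac1\Delta\right).\tag{12}$$

Equation (11) is the counterpart, for the present control, of the optimal gains of Ref. [7]. The parameters of Ref. [9] have $\gamma/\gamma_{th}\approx1.540$, which lies between the limits $1.531$ for $n=4$ and $1.545$ for $n=5$. At Melnikov order both tangles can therefore be removed there, but only with harmonics reaching at least $8\omega$.

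In summary, maximal impulse is the exact optimum over all signals in the range (8), and only there. The proofs use only the exponential decay of $S$, a product formula for its transform, and the decay rate of $\lambda_k$. After rescaling $u$ and redefining $\lambda_k$, Results 1–4 therefore also hold for modulation of the linear term ($S=\operatorname{sech}^2$), and the one-loop results hold for an added force ($S=\operatorname{sech}$). These are the other two control channels of Ref. [4]. Our results concern homoclinic thresholds under weak perturbation. A surviving tangle can coexist with periodic attractors, so they do not contradict the regularization observed in Ref. [9]. Testing the optimal waveforms at finite damping is left to experiment.

---

# Supplemental Material

## Theoretical methods

We write $\langle g\rangle$ for the mean over a period and $\hat g_k=\langle ge^{-ik\omega t}\rangle$. The positive constants $c,C$ may change from line to line. Outside the subsection on the homoclinic threshold, they do not depend on $\rho$ in asymptotic estimates.

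### Fourier transform and sign properties of the kernel

The transform of $S$ is

$$\int S(t)e^{-i\Omega t}dt=\frac{\pi\Omega(4+\Omega^2)}{6\sinh(\pi\Omega/2)}=\frac43\prod_{j\ge2}\left(1+\frac{\Omega^2}{4j^2}\right)^{-1}.\tag{S1}$$

Hence $\widehat{Lu}_k=i\lambda_k\hat u_k$ for $k\ge1$, and $\langle Lu\rangle=0$. Moreover,

$$\lambda_k=e^{-\pi\omega k/2+O(\ln(k+1))}.\tag{S2}$$

For bounded periodic $u$, the function $Lu$ is thus analytic in $|\operatorname{Im}t|<\pi/2$.

Let $Z(g)$ count the sign changes of a periodic function around one period. We use the cyclic variation-diminishing property [11],

$$Z(S*g)\le Z(g).\tag{S3}$$

To see this, apply Rolle's theorem to $e^{\pm2jt}g$. It shows that $1\pm\partial_t/(2j)$ cannot decrease $Z$, so its inverse cannot increase $Z$. By Eq. (S1), convolution with $S$ is a positive multiple of a limit of products of these inverses, and $Z$ cannot increase in a limit. Approximation by narrow steps extends (S3) to derivatives of Dirac masses. A first derivative counts as two adjacent pulses of opposite sign, and a second derivative as three alternating pulses. Three properties follow.

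*(i) If the sum in Eq. (5) has $n$ terms, then $Z(\psi)\le2n$.* Indeed, $\psi$ is $S$ convolved with $n$ dipoles per period.

*(ii) $P''$ changes sign once in $(0,T/2)$, from negative to positive, at a point $a_*\le T/4$. Also $P'<0$ on $(0,T/2)$.*

By (S3), $Z(P'')\le2$. The function $P''$ is even and has zero mean, and $P''(0)<0$ because all Fourier coefficients of $P$ are positive. This gives the single sign change. Since $P'(0)=P'(T/2)=0$, it also gives $P'<0$.

Next, $P(t)+P(T/2-t)$ is the periodization of $S$ with period $T/2$. By what was just shown, its second derivative is positive in a punctured neighborhood of $T/4$. This would be impossible if $a_*>T/4$.

*(iii) $F$ is odd and increasing, and is strictly convex on $[0,1]$.*

In terms of Chebyshev polynomials $T_k$,

$$F(y)=\frac4\pi\sum_{k\text{ odd}}\frac{\lambda_k}{k}T_k(y).$$

So $F$ is odd and analytic, and $F'(1)=\frac4\pi\sum_{k\text{ odd}} k\lambda_k>|F'(0)|$.

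For real $b$, consider $\omega\sin\omega t\,[F'(\cos\omega t)-b]$. It is $S$ convolved with the sum of a multiple of $b\sin\omega t$ and two dipoles, at $0$ and $T/2$, whose positive sides face into $(0,T/2)$. By (S3) it has at most six sign changes, and at most two if $b=0$. Two occur at $0$ and $T/2$, and every sign change of $F'-b$ in $(0,1)$ contributes four more.

Thus $F'$ crosses each level at most once in $(0,1)$ and does not cross zero. Being analytic with $F'(1)>|F'(0)|$, it is strictly increasing and positive on $(0,1]$.

### Homoclinic threshold for bounded signals

The loops are $x_0=\pm\sqrt{2/\beta}\operatorname{sech}t$. Since $-\beta\dot x_0x_0^3=-S'/\beta$, the Melnikov integral is

$$M^\pm(t_0)=-D\pm A\sin\omega t_0-\frac\eta\beta\int S'(t)f(t+t_0)\,dt,$$

which is Eq. (2). Our signals are discontinuous, so we check that the standard reduction [12] applies uniformly.

On either half-line, $z\mapsto\ddot z-z+3\beta x_0^2z$ is invertible from $\{z\in W^{2,\infty}:\dot z(0)=0\}$ onto $L^\infty$. Indeed, the equation has an exponential dichotomy, its bounded homogeneous solutions are multiples of $\dot x_0$, and $\ddot x_0(0)\ne0$.

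For each $t_0$, the contraction principle then gives locally unique solutions $x^u$ on $t\le t_0$ and $x^s$ on $t\ge t_0$, with zero velocity at $t_0$. They have the form

$$x^{u,s}(t_0+t)=x_0(t)+\varepsilon z^{u,s}(t)+O(\varepsilon^2),$$

uniformly in $t_0$, in $f$, and in bounded $\eta$. Multiply the linearized equations by $\dot x_0$, integrate, and use $\ddot x_0(0)=-x_0(0)$. This gives

$$x^u(t_0)-x^s(t_0)=\varepsilon M^\pm(t_0)/x_0(0)+O(\varepsilon^2).\tag{S4}$$

The gap is continuous in $t_0$ by local uniqueness. Its zeros are exactly the homoclinic orbits that follow the loop once. Since $M^\pm$ has mean $-D$, such an orbit exists if $\sup M^\pm>C\varepsilon$, and none exists if $\sup M^\pm<-C\varepsilon$.

The exact threshold therefore lies between $\varepsilon\beta AE(\rho+C\varepsilon)$ and $\varepsilon\beta AE(\rho-C\varepsilon)$. Condition (3) is linear in $(u,\rho)$, so $E$ is convex in $\rho$, and hence locally Lipschitz in the ranges of Result 1. This proves the estimate $\varepsilon\eta_{\min}+O(\varepsilon^2)$.

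### Optimal excitation from duality analysis

We prove Result 1. The duality method is classical in moment problems [13], and norm duality has also been used to optimize entrainment waveforms [14].

If $u$ is admissible, any weak-* limit point of $J^{-1}\sum_{j=1}^Ju(\cdot+jT)$ is admissible, $T$-periodic, and of no greater amplitude. To compute $E$ we may therefore assume periodicity.

Admissible signals exist when $\rho>\langle h\rangle$. To obtain one, approximate $h-\langle h\rangle$ uniformly by a trigonometric polynomial of zero mean and invert $L$. Weak-* compactness then gives a minimizer, and $E>0$ because $\rho<1$.

We have $\max_{\|u\|_\infty\le E}\min_ts(t)=0$, since a signal with $\min s>0$ could be scaled down. For a probability measure $\mu$ on a period,

$$\int Lu\,d\mu=\int_0^Tu\psi\,dt,\qquad \psi(t)=-\int P'(t-t')\,d\mu(t').$$

The expression $\int s\,d\mu$ is affine and weak-* continuous in each of $u$ and $\mu$, and both range over compact convex sets. The minimax theorem gives a $\mu$ with

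$$E\int_0^T|\psi|\,dt=\int(h-\rho)\,d\mu.\tag{S5}$$

If $\psi$ vanished identically, $\mu$ would be uniform because no $\lambda_k$ vanishes. Then (S5) would give $\rho=\langle h\rangle$, which is excluded. So the analytic function $\psi$ has finitely many zeros per period.

For any periodic minimizer,

$$0\le\int s\,d\mu=\int_0^T(u\psi-E|\psi|)\,dt\le0.$$

Hence $u=E\operatorname{sgn}\psi$, and $\mu$ is supported on the contacts. The contacts are finite in number. Otherwise analyticity would force $Lu\equiv\pm\cos\omega t-\rho$, contradicting $\langle Lu\rangle=0$.

Conversely, every admissible periodic $v$ satisfies $\|v\|_\infty\int_0^T|\psi|\ge\int(h-\rho)\,d\mu$ for every positive $\mu$. An admissible signal of the form (5) gives equality, so it is optimal. This proves Eqs. (5) and (6).

It remains to exclude nonperiodic minimizers. Let $u$ be any minimizer and put $w=u-u_*$. Then $w\psi\le0$, and $Lw\ge0$ at every point $t_j+lT$. Sum these inequalities with weights $\mu_j$ over the points in $[-R,R]$. The exponential decay of $S'$ gives

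$$\int_{-R}^R|w\psi|\,dt\le C\int|w(t)|\,e^{-||t|-R|}dt.\tag{S6}$$

The right side is bounded in $R$, so $w\psi$ is integrable. On the set $\{|\psi|\ge\xi\}$, the right side therefore tends to zero as $R\to\infty$. The remaining set contributes at most $C$ times its measure per period, which tends to zero with $\xi$. Thus $w=0$.

Finally, $u(t)\mapsto-u(-t)$ preserves admissibility, so $u_*$ is odd by uniqueness.

### Analysis of the square wave

We prove Result 2. For $u=\alpha q$ and $y=\cos\omega t$, we have $s=\alpha F(y)-y+\rho$.

Nonnegativity on $[0,1]$ means $\alpha\ge E_q$. On $[-1,0]$, this function is strictly concave by (iii), and it is positive at $0$. It is therefore nonnegative there exactly when $\alpha F(1)\le1+\rho$. This gives Eq. (7) at zero phase.

A shift $\tau$ cannot help. For $0<y\le1$, the closed arc where $\cos\omega t\ge y$ cannot lie inside the open arc of equal length where $\cos\omega(t-\tau)>y$. At a point of the first arc outside the second, admissibility forces $\alpha F(y)\ge y-\rho$. At $t=\tau+T/2$, it forces $\alpha F(1)\le1+\rho$.

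The function $E_q$ decreases continuously from $\sup_y y/F(y)>1/F(1)$ to $0$ as $\rho$ goes from $0$ to $1$. So $\rho_f$ exists and is unique, and the window (7) is nonempty exactly when $\rho\ge\rho_f$.

Now take $\rho\ge\rho_f$ and $\alpha=E_q$. By strict convexity, $s$ has exactly one zero $y_\rho=\cos\omega a$ in $(0,1]$, with $0\le a<T/4$. Either $y_\rho<1$ and tangency gives $r(y_\rho)=\rho$, or $y_\rho=1$ and $\rho\ge r(1)$. Since $r'=FF''/F'^2$, the function $r$ is strictly increasing. Hence

$$a\le a_*\iff\rho\ge r(\cos\omega a_*).\tag{S7}$$

First, suppose $a\le a_*$ and take

$$\psi=-P'(t-a)-P'(t+a).$$

This function is odd about $0$ and $T/2$, with slopes $-2P''(a)$ and $-2P''(T/2-a)$ there. By (ii), these slopes are respectively positive and negative for all but finitely many $a\in(0,a_*)$. Then $\psi>0$ near both ends of $(0,T/2)$. A negative value in between would give $Z(\psi)\ge6$, contradicting (i).

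By continuity, $\psi\ge0$ on $(0,T/2)$ for every $a\in[0,a_*]$. Thus $q=\operatorname{sgn}\psi$, and Result 1 shows that $E_qq$ is optimal.

Second, suppose $a>a_*$ and that a square wave is optimal. Being odd and admissible at $t=0$, it must be $E_qq$. Its contacts lie among $\pm a$ and $T/2$. Averaging the measure $\mu$ with its reflection, we may write Eq. (5) as

$$\psi(t)=-\mu_1[P'(a+t)-P'(a-t)]+\mu_2P'(T/2-t),$$

with $\mu_1,\mu_2\ge0$ not both zero. By (ii), $\psi<0$ for small $t>0$. This contradicts $\operatorname{sgn}\psi=q$ and completes the proof of Eq. (8).

### Weak-damping analysis

For an admissible periodic $u$ in the one-loop problem, put $w=u-\sin(\omega t)/\lambda_1$. Then $s=Lw+\rho$ is nonnegative with mean $\rho$, so

$$\lambda_k|\hat w_k|=|\hat s_k|\le\rho\qquad(k\ge1).\tag{S8}$$

In particular, $\lambda_1|\hat u_1|\ge\frac12-\rho$ and $\lambda_k|\hat u_k|\le\rho$ for $k\ge2$. Eliminating the amplitude gives Eq. (9).

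We now prove Result 3 in four steps. Recall that $\rho=e^{-\pi\omega N/2}$. For the optimum, $w$ is odd and bounded uniformly in $\rho$.

*First, the lower bound on the amplitude.* For each $n$ there is a nonnegative cosine polynomial of degree $n$ with mean $1$ and first Fourier coefficient $\cos[\pi/(n+2)]$ [15]. All its Fourier coefficients have modulus at most $1$. Averaging $u_*$ against this polynomial, centered at $T/4$, gives

$$E_1\ge\frac1{\lambda_1}\cos\frac\pi{n+2}-2\sum_{k=1}^n|\hat w_k|.\tag{S9}$$

Take $n=\lfloor N-C\ln N\rfloor$ with $C$ large. By (S2) and (S8), the sum is $O(N^{-3})$. This gives the lower bound in Eq. (10).

*Second, the upper bound on the amplitude.* Choose an odd integer $p=\sqrt N+O(1)$ and an even integer $K=N+2\sqrt N+O(1)$. Put

$$\kappa=\cos\frac{\pi(1-1/p)}K,\qquad z=\frac{\cos\theta}\kappa .$$

Let $W(\theta)=p$ when $K\theta$ is within $\pi/p$ of an odd multiple of $\pi$, and let $W=0$ otherwise. Then $W$ has mean $1$ and period $2\pi/K$. Define

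$$v(\theta)=\kappa\left[z+\tfrac12(z^2-1)z^p\,(W-1)\right].\tag{S10}$$

The difference $v-\cos\theta$ contains only harmonics of order at least $K-p-2$.

We claim that $|v|\le\kappa$. The bracket is odd in $z$, so take $z\ge0$. There are three cases.

- If $z\le1$ and $W=0$, the bracket is $z+\frac12(1-z)(1+z)z^p$, which lies in $[0,1]$.
- If $z\le1$ and $W=p$, it is $z-\frac12(p-1)(1-z^2)z^p$. This lies in $[-1,1]$ because $(1-z)z^p\le1/(p+1)$.
- If $z>1$, then $K\theta$ is within $\pi(1-1/p)$ of an even multiple of $\pi$, so $W=0$. The bracket is $z-\frac12(z-1)(z+1)z^p\le1$. It is positive for large $N$, because $z=1+O(N^{-2})$.

Now take $u(t)=v(\omega t-\pi/2)/\lambda_1$. Then

$$\|Lu-\cos\omega t\|_\infty\le\frac2{\lambda_1}\sum_{k\ge K-p-2}\lambda_k\le\rho$$

for large $N$. So $u$ is admissible, and $\lambda_1E_1\le\kappa=1-\pi^2/(2N^2)+O(N^{-5/2})$. This proves Eq. (10).

*Third, the lower bound on the switches.* Let $u_*$ switch $2\nu$ times per period. Write $\lambda_1E_1=\sin\theta_0$, which is possible since $\lambda_1E_1\le1-\rho$. Then

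$$\lambda_1|w|\ge\big|\,|\sin\omega t|-\sin\theta_0\big|\ge\tfrac12|\sin(\omega t-\theta_0)\sin(\omega t+\theta_0)|.\tag{S11}$$

So $w$ can change sign only at the switches and at four further points. A product of half-angle sines gives a trigonometric polynomial $g$ of degree at most $\nu+2$ with $gw\ge0$ and $\max|g|=1$.

By Bernstein's inequality, $|g|\ge\frac12$ on an arc of length $c/\nu$. On a fixed fraction of this arc, (S11) gives $|w|\ge c\nu^{-2}$. Therefore

$$c\nu^{-3}\le\langle gw\rangle\le2\rho\sum_{k=1}^{\nu+2}\lambda_k^{-1}.$$

By (S2), $\nu\ge N-O(\ln N)$.

*Fourth, the upper bound on the switches.* Let $n_c$ be the number of contacts per period. Property (i) gives $\nu\le n_c$, so it suffices to bound $n_c$.

Use (S9) with $n=\lceil N+C\sqrt N\rceil$ and $C$ large, together with Eq. (10). Some $k\le n$ must have $|\hat w_k|\ge cN^{-7/2}$, and (S8) forces $k\ge N-O(\ln N)$. For this $k$, we have $|\hat s_k|\ge\rho e^{-O(\sqrt N)}$. Taking Fourier coefficients on the line $\operatorname{Im}t=\frac12$ gives

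$$\max_t|s(t+i/2)|\ge\rho\,e^{N\omega/2-O(\sqrt N)}.\tag{S12}$$

On the other hand, $|\hat s_k|\le\min(\rho,C\lambda_k)$ for all $k\ge1$. Summing the Fourier series, split at $k=N$, gives

$$|s(t+i\tau)|\le\rho\,e^{N\omega\tau+C\ln N}\qquad(0\le\tau\le1).\tag{S13}$$

Thus

$$V=\ln|s(t+i\tau)|-\ln\rho-N\omega\tau-C\ln N$$

is subharmonic and nonpositive on the cylinder $0\le\tau\le1$. By (S12), $V\ge-O(\sqrt N)$ at some point of the middle circle. The harmonic measure from such a point has density bounded below on $\tau=0$. The Poisson inequality therefore yields

$$\langle\ln s\rangle\ge\ln\rho-O(\sqrt N).$$

Each contact is a zero of order at least two. By Jensen's formula, $\langle\ln|s(\cdot+i\tau)|\rangle$ is convex and even in $\tau$, with right slope at least $n_c\omega$ at zero. Hence

$$n_c\,\omega\le\langle\ln|s(\cdot+i)|\rangle-\langle\ln s\rangle\le N\omega+O(\sqrt N).$$

Together with the third step, this proves $\nu=N+O(\sqrt N)$.

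Finally, $w$ is bounded and each $\hat w_k\to0$ by (S8), so $w\to0$ weakly. A pulse whose length stayed bounded below would make the weak limit of $u_*$ constant on an interval. A sinusoid is not, so the longest pulse shrinks to zero.

### Two-loop analysis

We prove Result 4. Now $h=|\cos\omega t|$ has period $T/2$, so by uniqueness the optimum has the same period.

Take the $2n$ nodes given by $\omega t_j+\pi/2=(j+\frac12)\pi/n$, for $0\le j<2n$. Averaging over them annihilates every harmonic whose order is not a multiple of $2n$. The average of $h$ over them is

$$\rho_n=\frac1{n\sin(\pi/2n)}=\frac2\pi+\frac\pi{12n^2}+O(n^{-4}).$$

Averaging (3) over the nodes gives

$$\rho_n-\rho\le2\|u\|_\infty\sum_{l\ge1}\lambda_{2nl}.\tag{S14}$$

If $u$ has only harmonics of order below $2n$, the right side can be replaced by zero. This proves the necessity of Eq. (11). Letting $n\to\infty$ in (S14) shows that no bounded signal is admissible when $\rho\le2/\pi$.

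For sufficiency we use the classical construction of one-sided approximants by Hermite interpolation [16]. Let $\Pi$ be the polynomial of degree below $n$ that interpolates $\sqrt z$ at the points $z_j=\cos^2\omega t_j$, $0\le j<n$, counted with multiplicity. These points come in equal pairs, except for a simple node at $z=1$ when $n$ is odd. For $0<z\le1$,

$$\sqrt z-\Pi(z)=\frac1{n!}\left.\frac{d^n\sqrt\xi}{d\xi^n}\right|_{\xi=\xi(z)}\prod_j(z-z_j)\le0,$$

because the derivative has sign $(-1)^{n-1}$ and the product has sign $(-1)^n$.

Thus $g=\Pi(\cos^2\omega t)$ satisfies $g\ge h\ge0$ and has only even harmonics of order below $2n$. Its mean equals its average over the nodes, which is $\rho_n$. Hence $|\hat g_k|\le1$.

The zero-mean solution of $Lu=g-\rho_n$ has $s\ge\rho-\rho_n$. This proves the sufficiency of Eq. (11), and hence that of $\gamma<\frac\pi2\gamma_{th}$. It also gives

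$$E_2(\rho)\le2\sum_{k=1}^{n-1}\lambda_{2k}^{-1}\qquad\text{if }\rho_n\le\rho.\tag{S15}$$

Put $n_0=\sqrt{\pi/(12\Delta)}$. In (S14) take $n=\lfloor n_0\rfloor-1$, for which $\rho_n-\rho\ge cn_0^{-3}$. In (S15) take $n=\lceil n_0\rceil+1$. By (S2), the two bounds give $\ln E_2=\pi\omega n_0+O(\ln n_0)$, which is Eq. (12).

It remains to verify the closed-form optimum. Let $u=\alpha\operatorname{sgn}\sin2\omega t$ with $\alpha=(1-\rho)/\tilde F(1)$, and put $y=\cos2\omega t$.

The tangent to $\tilde F$ at $y=1$ lies below $\tilde F$ on $[-1,1]$. On $[0,1]$ this follows from convexity. On $[-1,0]$ it follows from concavity and $\tilde F'(1)\ge\tilde F(1)$. The hypothesis on $\rho$ says that $\alpha\tilde F'(1)\le\frac14$, so

$$Lu=\alpha\tilde F(y)\ge1-\rho-\frac{1-y}4\ge\sqrt{\frac{1+y}2}-\rho=h-\rho .$$

Thus $u$ is admissible, with contacts at $0$ and $T/2$. Give these contacts equal weights in Eq. (5). By (ii) applied with period $T/2$, we get $\operatorname{sgn}\psi=\operatorname{sgn}\sin2\omega t$. Result 1 shows that $u$ is the optimum.

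## References

[1] R. Lima and M. Pettini, Phys. Rev. A **41**, 726 (1990).

[2] R. Chacón, Phys. Rev. E **51**, 761 (1995).

[3] R. Chacón, *Melnikov method approach to control of homoclinic/heteroclinic chaos by weak harmonic excitations*, arXiv:nlin/0411052.

[4] R. Meucci, S. Euzzor, E. Pugliese, S. Zambrano, M. R. Gallas, and J. A. C. Gallas, Phys. Rev. Lett. **116**, 044101 (2016).

[5] R. Chacón, J. J. Miralles, J. A. Martínez, and F. Balibrea, Commun. Nonlinear Sci. Numer. Simul. **73**, 307 (2019).

[6] V. Ravichandran *et al.*, arXiv:0808.0406; R. Chabreyrie and N. Aubry, arXiv:1108.4118.

[7] S. Lenci and G. Rega, Nonlinear Dyn. **33**, 71 (2003); J. Sound Vib. **278**, 1051 (2004).

[8] H. Cao and G. Chen, Int. J. Bifurcation Chaos **15**, 2411 (2005).

[9] P. J. Martínez, S. Euzzor, J. A. C. Gallas, R. Meucci, and R. Chacón, arXiv:1707.06947; Sci. Rep. **7**, 17988 (2017).

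[10] J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields* (Springer, 1983).

[11] J. C. Mairhuber, I. J. Schoenberg, and R. E. Williamson, Rend. Circ. Mat. Palermo **8**, 241 (1959).

[12] K. J. Palmer, J. Differential Equations **55**, 225 (1984); X.-B. Lin, Proc. R. Soc. Edinburgh A **116**, 295 (1990).

[13] M. G. Krein and A. A. Nudelman, *The Markov Moment Problem and Extremal Problems* (American Mathematical Society, 1977).

[14] H.-A. Tanaka, Physica D **288**, 1 (2014).

[15] L. Fejér, J. Reine Angew. Math. **146**, 53 (1916).

[16] R. Bojanic and R. DeVore, Enseign. Math. **12**, 139 (1966).
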